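\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\bd}{\bar d}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Tr}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\In}{In}
\numberwithin{equation}{section}

\begin{document}

\title[Excited random walks with long jumps]{A short proof of the recurrence criterion for excited random walks with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60K37}

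\begin{abstract}
Consider a random walk on $\Z$ whose first $M$ steps out of each site have non-negative mean and may be unbounded, and whose later steps are centered and bounded. Let $\delta$ be the expected total drift available at a site. For i.i.d.\ environments, Davis and Peterson proved that the walk is recurrent when $\delta\le1$ and transient when $\delta>1$. We give a short proof of their theorem, based on a deterministic comparison between walks that read the same stacks of instructions from different starting points. The proof also extends the criterion to ergodic environments, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An excited random walk, or cookie random walk, chooses each step from a distribution that depends on its current site and on the number of earlier visits there. For nearest neighbor walks on $\Z$, recurrence is decided by the expected total drift $\delta$ stored at a site. This was proved by Zerner \cite{Zer05} for cookies with non-negative drift, and by Kosygina and Zerner \cite{KZ08} for boundedly many i.i.d.\ cookies of either sign; see \cite{KZ13} for a survey. Zerner \cite{Zer06} also treated strips, and Davis and Peterson \cite{DP17} extended his method to walks on $\Z$ with unbounded jumps. Later work on long jumps has concentrated on the speed \cite{CHN,Ngu}. The purpose of this paper is to give a short and self-contained proof of the criterion of Davis and Peterson under their original assumptions.

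\subsection{Excited random walks with long jumps}
A \emph{cookie environment} is a family $\w=\{\w_{x,j}\}_{x\in\Z,\,j\ge1}$ of probability distributions on $\Z$. Under the \emph{quenched} law $P_\w$, the walk $\{X_t\}_{t\ge0}$ starts at $0$, and on its $j$-th visit to $x$ it eats the $j$-th cookie there and takes a step with distribution $\w_{x,j}$. The environment has law $\eta$, and $\P(\cdot)=E_\eta[P_\w(\cdot)]$ is the \emph{averaged} law. We write $\w_x=\{\w_{x,j}\}_{j\ge1}$, and $d(\nu)$ for the mean of a distribution $\nu$. The five assumptions below are those of \cite{DP17}, and the first three are in force throughout.

\begin{asm}\label{a1}
The sequence $\{\w_x\}_{x\in\Z}$ is stationary and ergodic. There are an integer $M\ge1$ and a distribution $\mu$ with $d(\mu)=0$ and $\mu(0)<1$ such that, almost surely, $d(\w_{x,j})\in[0,\infty)$ for $j\le M$ and $\w_{x,j}=\mu$ for $j>M$.
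\end{asm}

\begin{asm}\label{a2}
The support of $\mu$ is finite and has greatest common divisor $1$.
\end{asm}

\begin{asm}\label{a3}
$E_\eta\big[\sum_{j=1}^M\sum_{z\in\Z}|z|\,\w_{0,j}(z)\big]<\infty$.
\end{asm}

The total drift at $x$ and its expectation are
\[
\bd_x=\sum_{j=1}^M d(\w_{x,j})\qquad\text{and}\qquad \delta=E_\eta[\bd_0]\in[0,\infty).
\]
Let $\Rec$ be the event that the walk visits every site infinitely often, and let $\Tr_\pm=\{X_t\to\pm\infty\}$. Our first result settles everything except the critical value.

\begin{thm}\label{thm:erg}
Under Assumptions \ref{a1}--\ref{a3}, either $\P(\Rec)=1$ or $\P(\Tr_+)=1$. The former holds if $\delta<1$, and the latter holds if $\delta>1$.
\end{thm}

This strengthens \cite[Theorem 1.4]{DP17}, which gives $\P(\Rec\cup\Tr_+)=1$ and recurrence for $\delta<1$. The critical value requires further hypotheses.

\begin{asm}\label{a4}
The sequence $\{\w_x\}_{x\in\Z}$ is i.i.d.
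\end{asm}

\begin{asm}\label{a5}
Almost surely $\w_{0,1}([1,\infty))>0$, and $E_\eta\big[\prod_{j=1}^M\w_{0,j}((-\infty,0])\big]>0$.
\end{asm}

\begin{thm}[{Davis and Peterson \cite[Theorem 1.6]{DP17}}]\label{thm:main}
Under Assumptions \ref{a1}--\ref{a5},
\begin{enumerate}
\item $\P(\Rec)=1$ if and only if $\delta\le1$;
\item $\P(\Tr_+)=1$ if and only if $\delta>1$.
\end{enumerate}
\end{thm}

It is conjectured in \cite[Remark 1.7]{DP17} that independence is unnecessary, perhaps at the price of more ellipticity. Changing the last few lines of our proof confirms this.

\begin{thm}\label{thm:conj}
The conclusion of Theorem \ref{thm:main} also holds under Assumptions \ref{a1}--\ref{a3} if, almost surely, $\w_{0,1}$ is not a point mass.
\end{thm}

\begin{rem}
Assumption \ref{a4} cannot simply be deleted from Theorem \ref{thm:main}. Take $M=1$ and $\mu(\pm1)=1/2$. Choose a parity by a fair coin, and let $\w_{x,1}$ be the point mass at $2$ on sites of that parity and $\mu$ elsewhere. The other four assumptions hold and $\delta=1$, but every step after the first equals $+2$.
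\end{rem}

As in \cite{Zer05,Zer06,DP17}, the threshold comes from Zerner's martingale, which shows that advancing one unit consumes one unit of drift on average. To turn this into a criterion, \cite{Zer06} and \cite{DP17} construct a stationary law for the environment seen at first passage times. We instead sample all jumps in advance and start a walk from every site. The family of these walks is stationary from the outset, and one counting lemma (Lemma \ref{lem:comp}) compares its members. This has the following effects.
\begin{itemize}
\item The environment process of \cite[Section 4]{DP17} is not needed. Its Feller property, the tightness estimates, and the transfer of results from its stationary law back to $\eta$ all disappear.
\item The zero-one law follows directly from ergodicity, without any ellipticity. Once it is known, a single inequality excludes transience to the left, in place of the multiscale argument of \cite[Section 3]{DP17}.
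\item The path constructions of \cite[Section 5]{DP17}, which treat bounded and unbounded jumps separately, are replaced by conditioning finitely many jumps to be non-negative.
\end{itemize}

The tools have a history of their own. Stacks of instructions go back to Diaconis and Fulton \cite{DF91}, and were applied to nearest neighbor excited walks in \cite{HS12,ABO16}; the latter paper proves the ergodic zero-one law in that case. Lemma \ref{lem:comp} combines a case of the least action principle (see \cite{BL16}) with loop erasure, in the spirit of Wilson's cycle popping \cite{Wil96}. That recurrence does not depend on the starting point was shown for rotor walks by Angel and Holroyd \cite{AH12}. Chan \cite{Cha} extended this to stack walks on locally finite graphs and deduced zero-one laws. Finally, our plan at $\delta=1$, which is to show that a transient walk leaves some drift uneaten, is the one followed in \cite[Section 6]{DP17}. No result of these papers is assumed below.

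Section \ref{sec:prelim} contains the stack construction, the comparison lemma and the martingale identity. We prove the zero-one law in Section \ref{sec:01} and Theorem \ref{thm:erg} in Section \ref{sec:erg}. Section \ref{sec:crit} treats $\delta=1$ and completes the proofs of Theorems \ref{thm:main} and \ref{thm:conj}.

\section{Notation and preliminary results}\label{sec:prelim}

Given $\w$, let $W=\{W_{x,j}\}_{x\in\Z,\,j\ge1}$ be independent random variables, with $W_{x,j}$ distributed according to $\w_{x,j}$. We call $W_x=\{W_{x,j}\}_{j\ge1}$ the \emph{stack} at $x$, and regard $(x,j)$ as an \emph{arrow} from $x$ to $x+W_{x,j}$. For $a\in\Z$, let $X^a$ be the walk that starts at $a$ and follows the arrow $(x,j)$ on its $j$-th visit to $x$. The walks do not interact: each reads the stacks from the beginning. We take $X=X^0$, keep the notation $P_\w$ and $\P$ for this larger space, and put
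\[
L^a_t(x)=\#\{s<t:\ X^a_s=x\},\qquad 0\le t\le\infty .
\]
The sequence $\{(\w_x,W_x)\}_{x\in\Z}$ is stationary and ergodic under $\P$, since it is a sitewise function of $\w$ and an independent i.i.d.\ sequence.

Let $\xi_x=\sup_j|W_{x,j}|$, which is integrable by Assumptions \ref{a2} and \ref{a3}. The Borel--Cantelli lemma and the bound $\max_{|x|\le n}\xi_x\le r+\sum_{|x|\le n}(\xi_x-r)_+$, valid for every $r$, give
\begin{equation}\label{xi}
\lim_{|x|\to\infty}\frac{\xi_x}{|x|}=0\quad\text{a.s.}\qquad\text{and}\qquad \E\Big[\max_{|x|\le n}\xi_x\Big]=o(n).
\end{equation}
The following two properties hold almost surely.
\begin{itemize}
\item[(P1)] Each $z\in\supp\mu$ occurs infinitely often in each stack, so a walk that visits $x$ infinitely often also visits $x+z$ infinitely often. Since $\supp\mu$ contains both signs and has greatest common divisor $1$, every integer is a sum of its elements. Hence each $X^a$ either visits all sites infinitely often or satisfies $|X^a_t|\to\infty$.
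\item[(P2)] For each $x$, the set $C_x=\{c\in\Z:\ \xi_c\ge|c-x|\}$ is finite, by \eqref{xi}. Every arrow that touches or passes over $x$ starts in $C_x$.
\end{itemize}

\subsection{A comparison lemma}
The next statement is deterministic and holds for any array $W$ of integers. Inequalities between functions are pointwise.

\begin{lem}\label{lem:comp}
Let $b=X^a_t$. There is a path of arrows from $a$ to $b$ such that for every site $c$ on the path, endpoints included, there is a time $s$ with
\[
X^c_s=b,\qquad L^c_s\le L^a_t,\qquad L^c_s(b)=L^a_t(b).
\]
\end{lem}

\begin{proof}
For a finitely supported $u:\Z\to\Z_+$, let $\In u(x)$ be the number of arrows $(y,j)$ with $j\le u(y)$ that end at $x$. Counting the visits to each site once by departures and once by arrivals gives, for all $c$ and $s$,
\begin{equation}\label{balance}
L^c_s+\one_{X^c_s}=\In L^c_s+\one_c .
\end{equation}
Let $\gamma_0=a$. As long as $\gamma_i\ne b$, let $\gamma_{i+1}$ be the site to which $X^a$ jumps on its last visit to $\gamma_i$ before time $t$. The times of the last visits to $\gamma_0,\gamma_1,\dots$ in $[0,t]$ increase strictly, so these sites are distinct and the path ends at $b$.

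Fix $c=\gamma_i$ and put $u=L^a_t-\sum_{k<i}\one_{\gamma_k}$, so that $u(b)=L^a_t(b)$. Passing from $L^a_t$ to $u$ discards exactly the first $i$ arrows of the path. Thus \eqref{balance}, applied to $X^a$ at time $t$, becomes
\[
u+\one_b=\In u+\one_c .
\]
Let $s$ be the last time at which $L^c_s\le u$; it exists because $\sum_xL^c_s(x)=s$. At $x=X^c_s$ we must have $L^c_s(x)=u(x)$, so by \eqref{balance}
\[
u(x)+1=\In L^c_s(x)+\one_c(x)\le \In u(x)+\one_c(x)=u(x)+\one_b(x).
\]
Therefore $x=b$, and $s$ has the required properties.
\end{proof}

Taking $c=b$ shows that no walk visits a site more often than the walk started there:
\begin{equation}\label{max}
L^a_\infty(b)\le L^b_\infty(b),\qquad a,b\in\Z .
\end{equation}

\subsection{A martingale identity}
Let $D^x_t=\sum_{j\le L^0_t(x)}d(\w_{x,j})$ be the drift eaten by $X$ at $x$ before time $t$, and let $D_t=\sum_xD^x_t$. For $\lambda>0$ and $n\ge1$, let $T=T_{\lambda,n}$ be the exit time of $X$ from $(-\lambda n,n)$, which is finite by (P1). Then $X_{t\wedge T}-D_{t\wedge T}$ is a martingale under $P_\w$, so $\E[X_{t\wedge T}]=\E[D_{t\wedge T}]$.

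Up to and including time $T$, the walk stays within distance $\max_{-\lambda n<x<n}\xi_x$ of the interval, and $D_t$ is non-decreasing. Dominated and monotone convergence therefore give $\E[X_T]=\E[D_T]$, and by \eqref{xi} the expected overshoot is $o(n)$. Hence, for fixed $\lambda$ and $n\to\infty$,
\begin{equation}\label{mart}
\frac{\E[D_T]}{n}=1-(1+\lambda)\,\P(X_T\le-\lambda n)+o(1).
\end{equation}

\section{The zero-one law}\label{sec:01}

\begin{prop}\label{prop:01}
Either $\P(\Rec)=1$ or $\P(\Tr_+)=1$.
\end{prop}

\begin{proof}
By \eqref{max} and (P1), if one of the walks $X^a$ visits all sites infinitely often, then they all do. So $\Rec$ is shift invariant up to a null set, and by ergodicity $\P(\Rec)\in\{0,1\}$.

Suppose that $\P(\Rec)=0$. Then $|X_t|\to\infty$, so $X$ visits the finite set $C_0$ finitely often and changes sign finitely often. Thus $\P(\Tr_+\cup\Tr_-)=1$, and consequently $\P(X_T\le-\lambda n)\to\P(\Tr_-)$. Since $D_T\ge0$, \eqref{mart} gives $(1+\lambda)\P(\Tr_-)\le1$ for every $\lambda>0$. Hence $\P(\Tr_-)=0$.
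\end{proof}

\section{Proof of Theorem \ref{thm:erg}}\label{sec:erg}

We show that each alternative in Proposition \ref{prop:01} forces an inequality for $\delta$.

\begin{lem}\label{lem:rec}
If $\P(\Rec)=1$, then $\delta\le1$.
\end{lem}

\begin{proof}
Run each of the finitely many walks $X^c$, $c\in C_x$, until its $M$-th visit to $x$, and let $\rho_x$ be the greatest distance from $x$ that any of them reaches. All the walks are recurrent, so $\rho_x<\infty$. The sequence $\{(\bd_x,\rho_x)\}_{x\in\Z}$ is stationary and ergodic. We claim that
\begin{equation}\label{eaten}
\text{if $x$ lies between $0$ and $X_t$, and $|X_t-x|>\rho_x$, then } D^x_t=\bd_x .
\end{equation}
Indeed, the path from $0$ to $X_t$ in Lemma \ref{lem:comp} touches or passes over $x$, so it contains a site $c\in C_x$. The lemma gives a time $s$ with $X^c_s=X_t$ and $L^c_s\le L^0_t$. By the definition of $\rho_x$, the walk $X^c$ has visited $x$ at least $M$ times before time $s$. Hence $L^0_t(x)\ge M$, which proves \eqref{eaten}.

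Now take $\lambda=1$ and fix $k\ge1$. Whichever side the walk exits from, \eqref{eaten} implies
\[
D_T\ge\min\Bigg\{\sum_{0\le x<n-k}\bd_x\ind{\rho_x\le k},\ \sum_{0\le x<n-k}\bd_{-x}\ind{\rho_{-x}\le k}\Bigg\}.
\]
The ergodic theorem, Fatou's lemma and \eqref{mart} yield
\[
\E\big[\bd_0\ind{\rho_0\le k}\big]\le\liminf_{n\to\infty}\frac{\E[D_T]}{n}\le1 .
\]
Letting $k\to\infty$ gives $\delta\le1$.
\end{proof}

Let $U_x=\bd_x-D^x_\infty\ge0$ be the drift at $x$ that is never eaten.

\begin{lem}\label{lem:tr}
If $\P(\Tr_+)=1$, then
\[
\limsup_{n\to\infty}\frac1n\sum_{x=0}^{n-1}\E[U_x]\le\delta-1 .
\]
In particular, $\delta\ge1$.
\end{lem}

\begin{proof}
For each $\lambda>0$ we have $\P(X_T\le-\lambda n)\to0$. So by \eqref{mart},
\[
n+o(n)=\E[D_T]\le\sum_{-\lambda n<x<n}\E[\bd_x-U_x]\le(1+\lambda)n\delta-\sum_{x=0}^{n-1}\E[U_x].
\]
Divide by $n$, let $n\to\infty$, and then let $\lambda\to0$.
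\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Combine Proposition \ref{prop:01} with Lemmas \ref{lem:rec} and \ref{lem:tr}.
\end{proof}

\section{The criterion at the critical value}\label{sec:crit}

By Lemma \ref{lem:tr}, a transient walk with $\delta=1$ can leave almost no drift behind. To exploit this we need to know that the walk has a chance of never backtracking. Let
\[
\beta_y=\beta_y(\w)=P_\w(X^y_t\ge y\text{ for all }t\ge0).
\]
The next lemma is a quenched counterpart of \cite[Lemma 5.6]{DP17} that does not require Assumptions \ref{a4} and \ref{a5}.

\begin{lem}\label{lem:escape}
If $\P(\Tr_+)=1$, then almost surely $\beta_y>0$ for all $y\in\Z$.
\end{lem}

\begin{proof}
By stationarity it suffices to treat $y=0$. For integers $v\ge K\ge1$, let $G_{K,v}$ be the event that $\xi_x\le x$ for all $x\ge K$, and that $X^v$ stays in $[K,\infty)$ and visits $v$ finitely often. By \eqref{xi} and transience, $\P(G_{K,v})$ can be made arbitrarily close to $1$ by choosing first $K$ and then $v$ large. So for almost every $\w$ there are $K$ and $v$ with $P_\w(G_{K,v})>0$. Fix such $\w$, $K$ and $v$, and let $I=[0,K)$.

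Form an array $\widetilde W$ from $W$ by resampling the entries $W_{x,j}$ with $x\in I$, independently, from $\w_{x,j}$ conditioned on $[0,\infty)$. This is possible because $d(\w_{x,j})\ge0$. Let $\widetilde X^a$ denote the walks in the new array. On $G_{K,v}$ no arrow of $\widetilde W$ leads out of $[0,\infty)$, so $\widetilde X^0$ stays non-negative. Also $\widetilde X^v=X^v$ on this event, so \eqref{max}, applied to $\widetilde W$, shows that $\widetilde X^0$ visits $v$ finitely often.

It follows that, almost surely on $G_{K,v}$, the walk $\widetilde X^0$ visits each $x\in I$ finitely often. To see this, write $v-x$ as a sum of non-zero elements of $\supp\mu$, with the positive terms first. This gives a route from $x$ to $v$ whose negative steps all start to the right of $v$, hence outside $I$. Each step of the route occurs infinitely often in the corresponding stack of $\widetilde W$, so infinitely many visits to $x$ would force infinitely many visits to $v$.

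Thus for some $\ell<\infty$, with positive probability $\widetilde X^0$ stays non-negative and makes at most $\ell$ visits to $I$. This event is determined by the stacks outside $I$ and the first $\ell$ entries of the stacks in $I$. These entries of $\widetilde W$ have the same joint law as those of $W$ conditioned on
\[
\{W_{x,j}\ge0\text{ for all }x\in I,\ j\le\ell\},
\]
an event of positive $P_\w$-probability. Hence $X^0$ also stays non-negative with positive $P_\w$-probability.
\end{proof}

There are two ways to leave drift behind: by quitting a site after one visit, or by jumping over it. At the critical value neither can happen.

\begin{lem}\label{lem:rigid}
If $\P(\Tr_+)=1$ and $\delta=1$, then the following hold almost surely.
\begin{enumerate}
\item If $W_{0,1}\ge1$, then $\bd_0=d(\w_{0,1})$.
\item If $W_{0,1}>k\ge1$, then $\bd_0=0$ or $\bd_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
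For $x\ge0$, let $\tau_x=\inf\{t:X_t\ge x\}$, and let $Y_x=\bd_x-D^x_{\tau_{x+1}}$ be the drift remaining at $x$ when the walk first passes beyond $x$. Let $h_x$ be the minimum of $\beta_y$ over the sites $y>x$ at which some arrow from $(-\infty,x]$ ends. By (P1) and (P2) these sites form a non-empty finite set, so $h_x>0$ by Lemma \ref{lem:escape}.

Before time $\tau_{x+1}$ the walk has read no stack to the right of $x$. Given $\w$ and the path up to that time, it therefore never returns to $x$ with probability at least $\beta_{X_{\tau_{x+1}}}$, and in that case $U_x=Y_x$. So
\[
\E[U_x]\ge\E\big[\beta_{X_{\tau_{x+1}}}Y_x\big]\ge\E[h_xY_x],
\]
and Lemma \ref{lem:tr} gives
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{x=0}^{n-1}\E[h_xY_x]=0 .
\end{equation}

If $W_{x,1}\ge1$, then at most one cookie at $x$ is eaten before time $\tau_{x+1}$. If $W_{x,1}>k\ge1$, then at time $\tau_x$ the walk either has jumped over $x$, or is at $x$ and is about to jump over $x+k$. In that case $Y_x=\bd_x$ or $Y_{x+k}=\bd_{x+k}$. Consequently
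\begin{align*}
h_xY_x&\ge h_x\big(\bd_x-d(\w_{x,1})\big)\ind{W_{x,1}\ge1},\\
h_xY_x+h_{x+k}Y_{x+k}&\ge\min\{h_x\bd_x,\ h_{x+k}\bd_{x+k}\}\ind{W_{x,1}>k}.
\end{align*}
The right sides are non-negative, and by stationarity their expectations do not depend on $x$. By \eqref{cesaro} they vanish almost surely, and the lemma follows because $h_0,h_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Theorem \ref{thm:erg}, it remains to rule out the case where $\delta=1$ and $\P(\Tr_+)=1$. Suppose that both hold. Since $\w_{0,1}([1,\infty))>0$ almost surely, Lemma \ref{lem:rigid}(1) gives $\bd_0=d(\w_{0,1})$ almost surely. By Assumption \ref{a4}, the event $\{\bd_1>0\}$ is independent of $(\bd_0,W_{0,1})$, and it has positive probability because $\delta>0$. So Lemma \ref{lem:rigid}(2) with $k=1$ shows that $W_{0,1}\le1$ almost surely on $\{\bd_0>0\}$. Therefore
\[
\delta=\E\big[W_{0,1}\ind{\bd_0>0}\big]\le\P(W_{0,1}\ge1)<1,
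\]
where the last inequality holds by the second part of Assumption \ref{a5}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
Suppose again that $\delta=1$ and $\P(\Tr_+)=1$. A distribution with non-negative mean that is not a point mass charges $[1,\infty)$, so $\bd_0=d(\w_{0,1})$ almost surely, as before. Let $\kappa=\inf\{k\ge1:\bd_k>0\}$. Kac's formula \cite{Kac47} states that, in an ergodic system, the integral of the return time over a set of positive probability equals $1$. Thus $E_\eta[\kappa\ind{\bd_0>0}]=1$. On $\{\bd_0>0\}$, Lemma \ref{lem:rigid}(2) shows that $\w_{0,1}$ is carried by $(-\infty,\kappa]$. Since it is not a point mass, $\bd_0<\kappa$ on this event. Hence $\delta<1$, a contradiction.
\end{proof}

\end{document}
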